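\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\textnormal{OPT}}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\runin}[1]{\smallskip\noindent{\bf\boldmath #1.} \ }
\newcommand{\case}[1]{\smallskip\noindent{\bf\boldmath #1:} }

\begin{document}

\title{\Large A simple $\frac{7}{5}$-approximation for two-connected spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a smallest two-vertex-connected spanning subgraph can be approximated
within a factor of $\frac75$ in $O(nm)$ time. This implies the $\frac{10}{7}$-approximation theorem of Heeger and Vygen.
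\end{abstract}

\section{Introduction}

In the two-vertex-connected spanning subgraph problem (2VC), the task is to delete as many edges as possible from a
2-connected graph $G$ while keeping it 2-connected.
We write $n$ and $m$ for the numbers of vertices and edges of $G$, and $\opt(G)$ for the number of edges of an optimum solution.

Heeger and Vygen \cite{hv} proved that a solution with at most $\frac{10}{7}\opt(G)$ edges can be found in $O(n^3)$ time.
This paper gives a much shorter proof, which also yields the better ratio $\frac75$ and running time $O(nm)$.
Besides Menger's theorem and graph search, it needs only an algorithm for maximum 2-matchings.

\runin{Previous work}
The problem contains the Hamiltonian circuit problem and is APX-hard \cite{czumaj}.
The ratio $\frac53$ is due to Khuller and Vishkin \cite{khuller}, and $\frac32$ to Garg, Santosh and Singla \cite{garg};
Cheriyan and Thurimella \cite{thuri} reached $\frac32$ via degree-constrained subgraphs.
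The algorithm of \cite{hv} follows Cheriyan, Seb\H{o} and Szigeti \cite{css} in starting from an ear-decomposition with fewest even ears,
which rests on a theorem of Frank \cite{frank}.
It modifies this decomposition until seven properties hold, and its analysis combines three lower bounds by a linear program.
Narayan \cite{narayan} used such decompositions to obtain $\frac{17}{12}$ for graphs of minimum degree at least three.

Better ratios are known by now, with longer proofs.
Bosch-Calvo, Grandoni and Jabal Ameli \cite{bgj} obtained $\frac43$.
They apply three kinds of reductions, bring a smallest spanning subgraph of minimum degree two into a canonical form,
and then merge its components and remove its cut vertices in several stages.
Refinements of this method give $\frac{95}{72}+\varepsilon$ \cite{kn}, $\frac{21}{16}+\varepsilon$ \cite{jkn},
and $\frac{13}{10}+\varepsilon$ \cite{ja}; the last paper also derives $\frac97+\varepsilon$ from a result of Noguchi and Terao.
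We do not compete with these ratios. The aim here is a simple proof.

\runin{Our approach}
The algorithm has three steps.
\begin{itemize}
\item[1.] Split the graph at pairs of vertices, as long as this leaves at least two vertices on either side (Section \ref{sec:splits}).
\item[2.] In each of the resulting graphs, compute a maximum 2-matching $D$.
\item[3.] Start with a circuit and add ears that follow $D$ (Sections \ref{sec:tidy}--\ref{sec:pay}).
\end{itemize}
The number of paths in $D$ provides the only lower bound (Section \ref{sec:lower}).

The closest earlier work is \cite{bgj}. Step 1 is one of its reductions, which has a predecessor for edge-connectivity in \cite{ggj}.
The use of credits, the rerouting of paths through short circuits, and the contraction of components when searching for paths
are also taken from this line of work.
The lower bound is a form of the degree bound used by Vempala and Vetta \cite{vv}
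(see \cite{hv} for a counterexample to their claim on 2VC).
What is new is the organization of Step 3.
We grow a single subgraph that is 2-connected at all times, so there are no bridges or cut vertices to repair.
One lemma supplies the next ear, for paths and circuits of $D$ alike, and every component of $D$ pays its own way.

\section{Ears and 2-matchings}

Graphs are undirected and have no loops or parallel edges.
A graph is \emph{2-connected} if it has at least three vertices and remains connected after deleting any one of them.
A path may consist of a single vertex, in which case its two ends coincide.

An \emph{ear} of a 2-connected subgraph $H$ of $G$ is a path in $G$ with two distinct ends in $V(H)$
and with at least one inner vertex, none of which lies in $V(H)$.
Adding an ear keeps $H$ 2-connected \cite{whitney} and raises $|E(H)|-|V(H)|$ by one.
So a spanning subgraph that is built from a circuit by adding $r$ ears has $n+r$ edges.

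A \emph{2-matching} of $G$ is a spanning subgraph in which all degrees are at most two.
Its connected components are paths and circuits. If $p$ of them are paths, then it has $n-p$ edges.

\begin{proposition}[Gabow \cite{gabow}]
\label{prop:gabow}
In a connected graph, a 2-matching with the maximum number of edges can be computed in $O(\sqrt{n}\,m)$ time.
\end{proposition}

\section{Splits \label{sec:splits}}

\begin{definition}
A \emph{split} of a graph is a partition of its vertex set into sets $A_1$, $A_2$ and $\{u,v\}$
such that $u\ne v$, $|A_1|\ge 2$, $|A_2|\ge 2$, and no edge joins $A_1$ and $A_2$.
We call $\{u,v\}$ the \emph{separator} of the split.
A 2-connected graph without a split is called \emph{reduced}.
\end{definition}

Reduced graphs have the following property, since otherwise the components of $G-u-v$ that meet $A$ would form one side of a split.
\begin{itemize}
\item[(R)] If $u\neq v$ and $A,B\subseteq V(G)\setminus\{u,v\}$ have at least two elements each,
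then $G-u-v$ contains a path from $A$ to $B$.
\end{itemize}

Fix a split of $G$. For a spanning subgraph $H$ of $G$ and $i\in\{1,2\}$,
let $H_i$ arise from $H[A_i\cup\{u,v\}]$ by deleting the edge $\{u,v\}$, if present, and adding a new vertex $z_i$ with neighbours $u$ and $v$.
\emph{Splitting} $G$ means replacing it by $G_1$ and $G_2$.
The next lemma is essentially contained in \cite{bgj}.

\begin{lemma}
\label{lemma:split}
$H$ is 2-connected if and only if both $H_1$ and $H_2$ are. If $G$ is 2-connected, then
\[ \opt(G)-4 \ = \ (\opt(G_1)-4)+(\opt(G_2)-4). \]
\end{lemma}

\begin{proof}
In each of $H$, $H_1$ and $H_2$, the vertices other than $u$ and $v$ form two nonempty sides with no edge between them.
A \emph{fan} of such a vertex $x$ consists of an $x$-$u$-path and an $x$-$v$-path that share only $x$.
A fan avoids the other side and the edge $\{u,v\}$.

Each of the three graphs is 2-connected if and only if all its vertices other than $u$ and $v$ have fans.
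Necessity follows from Menger's theorem.
For sufficiency, delete any vertex $y$. Every remaining vertex is still connected to $u$ or $v$.
If $y\notin\{u,v\}$, then $u$ and $v$ are connected by a fan on the side not containing $y$.

Since $z_i$ always has a fan, this criterion gives the first claim.
It also shows that the edge $\{u,v\}$ is never needed for 2-connectivity.
If $H$ does not contain this edge, then
\begin{equation}
\label{eq:additive}
|E(H)|-4 \ = \ (|E(H_1)|-4)+(|E(H_2)|-4).
\end{equation}
Every pair of 2-connected spanning subgraphs of $G_1$ and $G_2$ contains the four edges at $z_1$ and $z_2$,
and hence arises from such an $H$. The second claim follows.
\end{proof}

\begin{lemma}
\label{lemma:reduce}
A 2-connected graph with $n\ge4$ can be split repeatedly, in $O(nm)$ total time, until all resulting graphs are reduced.
These have between $4$ and $n$ vertices each, and $O(m)$ edges altogether.
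\end{lemma}

\begin{proof}
Splitting preserves the sum of $|V(G')|-4$ over all current graphs $G'$, and produces graphs with at least five vertices.
So we split fewer than $n$ times.
Each time, the total number of vertices grows by four, and the total number of edges by at most four.
This gives the size bounds.

To find splits we mark vertices, so that every separator of a current graph contains an unmarked vertex. Initially nothing is marked.
Take an unmarked vertex $u$ of a current graph $G'$.
One depth-first search in $G'-u$ yields the sizes of the components of $G'-u-v$ for all $v$.
So we can decide in $O(m)$ time whether $u$ belongs to a separator. If it does not, we mark it.
If it does, we split $G'$, keep all marks, and leave $z_1$ and $z_2$ unmarked.
The invariant survives, because a separator of $G'_i$ that avoids $z_i$ is a separator of $G'$:
in the corresponding split, replace $z_i$ by $A_{3-i}$.
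After $O(n)$ such tests all vertices are marked, and no split is left.
\end{proof}

\section{Tidy sets and credits \label{sec:tidy}}

In Sections \ref{sec:tidy}--\ref{sec:pay}, let $G$ be a reduced graph with $n\ge 4$, and let $D$ be a 2-matching of $G$ with $p$ paths.
Given a set $S\subseteq V(G)$, a component of $D$ is \emph{finished} if all its vertices lie in $S$.
We call $S$ \emph{tidy} if the following conditions hold.
\begin{itemize}
\item[(T1)] Every path of $D$ is disjoint from $S$ or meets $S$ in the vertex set of a subpath.
\item[(T2)] Every unfinished circuit of $D$ has at most one vertex in $S$.
\end{itemize}
The vertex set of our growing subgraph will be kept tidy.
An ear costs $5$ credits, and the components of $D$ hold credits as follows.
\begin{itemize}
\item A circuit $Z$ holds $2|V(Z)|$ credits if it is unfinished, and none otherwise.
\item A path holds $2$ credits for each vertex outside $S$, and $3$ more for each of its two ends that is outside $S$.
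\end{itemize}
Let $c(S)$ be the total number of credits. When $S$ grows, no component gains credits.

\begin{lemma}
\label{lemma:start}
In $O(m)$ time we can find a circuit $C$ in $G$ such that $V(C)$ is tidy and $c(V(C))\le 2(n-|V(C)|)+6p$.
\end{lemma}

\begin{proof}
If $D$ has a circuit, take it. Otherwise extend $D$ to a spanning tree, and let $C$ be the circuit formed by one further edge.
Two paths in a tree meet in a subpath or not at all, so (T1) holds.
In both cases no unfinished circuit meets $V(C)$, which gives (T2) and the bound.
\end{proof}

\section{How to find the next ear \label{sec:ear}}

Let $H$ be a 2-connected subgraph of $G$ whose vertex set $S\ne V(G)$ is tidy.
We select an unfinished component $Z$ of $D$, a subpath $x_1,\dots,x_k$ of $Z$ outside $S$, and a neighbour $s\in S$ of $x_1$.
\begin{itemize}
\item If some unfinished component meets $S$, let $Z$ be such a component.
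Let $x_1,\dots,x_k$ be a longest one of the (at most two) paths that make up $Z-S$,
numbered so that $x_1$ has a neighbour $s\in S$ on $Z$.
\item Otherwise take any edge $\{s,x_1\}$ of $G$ with $s\in S$ and $x_1\notin S$.
Let $Z$ be the component containing $x_1$, and let $x_1,\dots,x_k$ be a longest path in $Z$ that starts at $x_1$.
\end{itemize}
Put $X:=\{x_1,\dots,x_k\}$ and $Y:=V(Z)\setminus(S\cup X)$.
If $Z$ is a circuit, then $Y$ is empty.
If $Z$ is a path, then $x_k$ is an end of $Z$, and $Y$ is empty or the vertex set of a subpath, with $|Y|\le k$.

We call the connected components of $D-(X\cup\{s\})$ the \emph{parts}.
By our choice, $s$ lies in no unfinished component other than $Z$.
Hence every unfinished component other than $Z$ is a part. Moreover, $Y$ lies within one part.

\begin{lemma}
\label{lemma:ear}
In $O(m)$ time we can find an ear $P$ of $H$ with the following properties.
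\begin{itemize}
\item[\textnormal{(a)}] $V(P)\cap X=\{x_1,\dots,x_j\}$ for some $j\ge\min\{k,3\}$.
If $Z$ is a circuit with at most four vertices, then $j=k$.
\item[\textnormal{(b)}] If $P$ meets a part $K$, then it meets $K$ in a subpath of $K$.
If $K$ also meets $S$, then this subpath ends in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a graph $G^*$ from $G$ by identifying all vertices of all parts that meet $S$ into one vertex $t$,
and contracting every other part to a single vertex.
The vertices of $X\cup\{s\}$ are unaffected, and $t$ absorbs $S\setminus\{s\}$, which has at least two elements.
So 2-connectivity and (R) give, for distinct $u,v\in X\cup\{s\}$:
\begin{itemize}
\item[(C1)] $G^*-u$ is connected.
\item[(C2)] If $A\subseteq X\setminus\{u,v\}$ and $|A|\ge2$, then $G^*-u-v$ contains a path from $A$ to $t$.
\end{itemize}
It suffices to find an $s$-$t$-path in $G^*$ that satisfies (a).
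Indeed, expand each contracted part on this path by a path within the part.
The last edge enters a part that meets $S$; follow that part until it first reaches $S$.
The result is an ear from $s$ to $S\setminus\{s\}$ that satisfies (a) and (b).

A \emph{link}, written $a\link b$, is a path in $G^*$ between two vertices $a,b\in X\cup\{s,t\}$ that has no inner vertex in this set.
A vertex of $X$ is an \emph{exit} if it has a link to $t$.
Thus, on any path from $X$ to $t$ that avoids $s$, the last vertex in $X$ is an exit.
If $x\in X$ is not an exit, then a link at $x$ has no inner vertex in common with a link to $t$.
For this reason, all walks written down below are paths.

\case{Case 1} $Z$ is a circuit with four vertices, and $k=4$.

If $x_4$ is an exit, take $s,x_1,x_2,x_3,x_4\link t$. If $x_2$ is an exit, go around $Z$ the other way.
Otherwise, (C2) for $s,x_1$ and $A=\{x_2,x_3,x_4\}$ shows that $x_3$ is an exit.
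By (C2) there is also a path from $\{x_2,x_4\}$ to $t$ that avoids $x_1$ and $x_3$.
Since neither $x_2$ nor $x_4$ is an exit, this path contains a link from one of them to $s$, by symmetry from $x_2$.
Take $s\link x_2,x_1,x_4,x_3\link t$ (Figure \ref{fig:ear}(a)).

\smallskip
From now on assume that Case 1 does not apply. Then (a) requires only $j\ge\min\{k,3\}$.

\case{Case 2} Some $x_j$ with $j\ge\min\{k,3\}$ is an exit.

Take $s,x_1,\dots,x_j\link t$. By (C1) for $s$ there is always an exit, so this case covers $k=1$.

\case{Case 3} $k=2$, and $x_2$ is not an exit.

Then $x_1$ is an exit, and by (C1) for $x_1$ there is a link from $x_2$ to $s$. Take $s\link x_2,x_1\link t$.

\case{Case 4} $k\ge3$, and $\{x_3,\dots,x_k\}$ contains no exit.

By (C2) for $s,x_1$ and $A=\{x_2,\dots,x_k\}$, the vertex $x_2$ is an exit.
If some $x_j$ with $j\ge3$ has a link to $x_1$, take $s,x_1\link x_j,x_{j-1},\dots,x_2\link t$ (Figure \ref{fig:ear}(b)).

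Otherwise every link that leaves $\{x_3,\dots,x_k\}$ ends in $s$ or $x_2$.
These two vertices then separate that set from $t$, so $k=3$ by (C2).
Now (C2) for $s,x_2$ and $A=\{x_1,x_3\}$ shows that $x_1$ is an exit, and (C1) for $x_2$ gives a link from $x_3$ to $s$.
Take $s\link x_3,x_2,x_1\link t$ (Figure \ref{fig:ear}(c)).

\smallskip
The exits and the required links are found by a constant number of graph searches.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,scale=0.9,v/.style={circle,fill,inner sep=1.8pt}]
\node at (-0.5,-1.3) {(a)};
\node[v,label=270:$s$] (s) at (0,0) {};
\node[v,label=270:$x_1$] (a) at (1,0) {};
\node[v,label=90:$x_2$] (b) at (2,0.6) {};
\node[v,label=0:$x_3$] (c) at (3,0) {};
\node[v,label=270:$x_4$] (d) at (2,-0.6) {};
\node[v,label=0:$t$] (t) at (3,-1.3) {};
\draw[dashed] (s) to (a); \draw[dashed] (b) to (c);
\draw (b) to (a); \draw (a) to (d); \draw (d) to (c);
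\draw[red] (s) to[bend left=30] (b); \draw[red] (c) to (t);
\end{tikzpicture}
\hfill
\begin{tikzpicture}[thick,scale=0.9,v/.style={circle,fill,inner sep=1.8pt}]
\node at (-0.3,-1.3) {(b)};
\node[v,label=270:$s$] (s) at (0,0) {};
\node[v,label=270:$x_1$] (a) at (1,0) {};
\node[v,label=90:$x_2$] (b) at (2,0) {};
\node[v] (c) at (3,0) {};
\node[v,label=270:$x_j$] (d) at (4,0) {};
\node[v,label=0:$t$] (t) at (2,-1.3) {};
\draw (s) to (a); \draw[dashed] (a) to (b); \draw (b) to (c); \draw (c) to (d);
\draw[red] (a) to[bend left=75] (d); \draw[red] (b) to (t);
\end{tikzpicture}
\hfill
\begin{tikzpicture}[thick,scale=0.9,v/.style={circle,fill,inner sep=1.8pt}]
\node at (-0.3,-1.3) {(c)};
\node[v,label=270:$s$] (s) at (0,0) {};
\node[v,label=90:$x_1$] (a) at (1,0) {};
\node[v,label=270:$x_2$] (b) at (2,0) {};
\node[v,label=270:$x_3$] (c) at (3,0) {};
\node[v,label=0:$t$] (t) at (1,-1.3) {};
\draw[dashed] (s) to (a); \draw (a) to (b); \draw (b) to (c);
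\draw[red] (s) to[bend left=75] (c); \draw[red] (a) to (t);
\end{tikzpicture}
\caption{\label{fig:ear}The $s$-$t$-paths in Case 1 and Case 4 of Lemma \ref{lemma:ear}.
Links are red, and dashed edges are not used.}
\end{center}
\end{figure}

\section{How to pay for the ears \label{sec:pay}}

The ear $P$ may destroy tidiness. We restore it by adding subpaths of $D$ as further ears.

\begin{lemma}
\label{lemma:step}
Let $H$ be a 2-connected subgraph of $G$ whose vertex set $S\neq V(G)$ is tidy.
In $O(m)$ time we can add $r\ge1$ ears to $H$ so that the new vertex set $S'$ is tidy and $c(S)-c(S')\ge5r$.
\end{lemma}

\begin{proof}
Choose $Z$, $X$ and $Y$ as in Section \ref{sec:ear}, add the ear $P$ of Lemma \ref{lemma:ear}, and put $S_1:=S\cup V(P)$.

Consider an unfinished component $Z'\ne Z$. It is a part, so by (b) and the tidiness of $S$,
it meets $S_1$ in the vertex set of a subpath or not at all.
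If $Z'$ is a path, then (T1) holds for it.
If $Z'$ is a circuit that violates (T2) for $S_1$, we add its remaining arc, which is an ear.
This finishes $Z'$ and releases $2|V(Z')|\ge6$ credits, enough for that ear.

It remains to restore tidiness on $Z$, and to pay for this and for $P$ with the credits of $Z$.
By (a), the set $(S\cap V(Z))\cup\{x_1,\dots,x_j\}$ is the vertex set of a subpath $Q$ of $Z$.

\case{Case 1} $Z$ is a circuit with at most four vertices.

By (a), $P$ finishes $Z$. This releases at least $6$ credits for one ear.

\case{Case 2} $Z$ is a circuit with at least five vertices.

Here $Z$ meets $S_1$ in $V(Q)$, and $j\ge3$. If $Z$ is not yet finished, we add its remaining arc as an ear.
This releases at least $10$ credits for at most two ears.

\case{Case 3} $Z$ is a path.

The vertices $x_1,\dots,x_j$ release at least $6$ credits if $k\ge3$.
If $k\le2$, they include the end $x_k$ and release at least $2k+3$ credits.
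So they release at least $5$ credits in any case, which pays for $P$, and at least $6$ if $k\ge2$.

By (b), $P$ meets $Y$ in at most one subpath.
If $Z$ violates (T1) for $S_1$, there is a gap between this subpath and $Q$.
We add the subpath of $Z$ across the gap as a second ear, which restores (T1).
Then $S'$ contains at least two vertices of $Y$, one on $P$ and one in the gap, and they release at least $4$ credits.
Moreover $k\ge|Y|\ge2$. Hence $Z$ releases at least $6+4=10$ credits for the two ears.
\end{proof}

\begin{corollary}
\label{cor:reduced}
Given a reduced graph $G$ with $n\ge4$ and a 2-matching with $p$ paths,
we can compute in $O(nm)$ time a 2-connected spanning subgraph $H$ of $G$ with
\[ |E(H)|-4 \ \le \ \tfrac75(n-4)+\tfrac65\,p. \]
\end{corollary}

\begin{proof}
Start with the circuit $C$ of Lemma \ref{lemma:start}, and apply Lemma \ref{lemma:step} (at most $n$ times) until all vertices are covered.
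The result has $n+r$ edges, where the total number $r$ of ears satisfies $5r\le 2(n-|V(C)|)+6p$.
This proves the claim if $|V(C)|\ge4$.

If $C$ is a triangle, delete the edge of $C$ that joins the ends of the first ear.
The rest of $C$ forms a circuit with this ear, so the graph stays 2-connected.
It now has $n+(r-1)$ edges, and $5(r-1)\le2(n-4)+6p$.
\end{proof}

\section{The lower bound \label{sec:lower}}

The following bound is well known.

\begin{lemma}
\label{lemma:lower}
If a maximum 2-matching of a 2-connected graph $G$ has $p$ paths, then $\opt(G)\ge n+p$.
\end{lemma}

\begin{proof}
In an optimum solution all degrees are at least two, and they exceed two by $2\,\opt(G)-2n$ in total.
So we can obtain a 2-matching from it by deleting at most this many edges.
Hence $n-p\ge 2n-\opt(G)$.
\end{proof}

\section{The approximation ratio}

\begin{theorem}
\label{thm:main}
2VC has a $\frac75$-approximation algorithm that runs in $O(nm)$ time.
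For $n\ge4$, its output has at most $\frac75\opt(G)-\frac85$ edges.
\end{theorem}

\begin{proof}
If $n=3$, output $G$. Otherwise split $G$ into reduced graphs by Lemma \ref{lemma:reduce}.
In each of these graphs $G'$, compute a maximum 2-matching, say with $p'$ paths, and apply Corollary \ref{cor:reduced}.
By Lemma \ref{lemma:lower}, the resulting subgraph $H'$ satisfies
\begin{equation}
\label{eq:ratio}
|E(H')|-4 \ \le \ \tfrac75\bigl(|V(G')|+p'-4\bigr) \ \le \ \tfrac75\bigl(\opt(G')-4\bigr).
\end{equation}
Now undo the splits in reverse order, each time taking the union of the two solutions and deleting $z_1$ and $z_2$.
By Lemma \ref{lemma:split}, this yields a 2-connected spanning subgraph $H$ of $G$.
By the same lemma and \eqref{eq:additive}, the two outer terms of \eqref{eq:ratio} are additive under splitting. Therefore
\[ |E(H)|-4 \ \le \ \tfrac75\bigl(\opt(G)-4\bigr). \]
The reduced graphs have at most $n$ vertices each and $O(m)$ edges altogether.
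So the running time follows from Proposition \ref{prop:gabow}, Lemma \ref{lemma:reduce} and Corollary \ref{cor:reduced}.
\end{proof}

Since $\frac75<\frac{10}{7}$ and $m<n^2$, Theorem \ref{thm:main} contains the result of \cite{hv}:
2VC can be approximated within $\frac{10}{7}$ in $O(n^3)$ time.

\begin{thebibliography}{99}
\bibitem{bgj} M. Bosch-Calvo, F. Grandoni and A. Jabal Ameli: \emph{A 4/3 approximation for 2-vertex-connectivity}, TheoretiCS 4 (2025), Article 13.
\bibitem{css} J. Cheriyan, A. Seb\H{o} and Z. Szigeti: \emph{Improving on the 1.5-approximation of a smallest 2-edge connected spanning subgraph}, SIAM Journal on Discrete Mathematics 14 (2001), 170--180.
\bibitem{thuri} J. Cheriyan and R. Thurimella: \emph{Approximating minimum-size $k$-connected spanning subgraphs via matching}, SIAM Journal on Computing 30 (2000), 528--560.
\bibitem{czumaj} A. Czumaj and A. Lingas: \emph{On approximability of the minimum-cost $k$-connected spanning subgraph problem}, Proceedings of SODA 1999, 281--290.
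\bibitem{frank} A. Frank: \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica 13 (1993), 65--81.
\bibitem{gabow} H. N. Gabow: \emph{An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems}, Proceedings of STOC 1983, 448--456.
\bibitem{ggj} M. Garg, F. Grandoni and A. Jabal Ameli: \emph{Improved approximation for two-edge-connectivity}, Proceedings of SODA 2023; arXiv:2209.10265.
\bibitem{garg} N. Garg, V. S. Santosh and A. Singla: \emph{Improved approximation algorithms for biconnected subgraphs via better lower bounding techniques}, Proceedings of SODA 1993, 103--111.
\bibitem{hv} K. Heeger and J. Vygen: \emph{Two-connected spanning subgraphs with at most $\frac{10}{7}\opt$ edges}, SIAM Journal on Discrete Mathematics 31 (2017), 1820--1835; arXiv:1609.00147.
\bibitem{ja} A. Jabal Ameli: \emph{Improved approximations for two-edge-connected and two-vertex-connected spanning subgraphs}, arXiv:2612.46466.
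\bibitem{jkn} A. Jabal Ameli, Y. Kobayashi and T. Noguchi: \emph{An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers}, arXiv:2605.10058.
\bibitem{khuller} S. Khuller and U. Vishkin: \emph{Biconnectivity approximations and graph carvings}, Journal of the ACM 41 (1994), 214--235.
\bibitem{kn} Y. Kobayashi and T. Noguchi: \emph{An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers}, Proceedings of ESA 2026, LIPIcs 388, Article 93.
\bibitem{narayan} V. V. Narayan: \emph{A 17/12-approximation algorithm for 2-vertex-connected spanning subgraphs on graphs with minimum degree at least 3}, arXiv:1612.04790.
\bibitem{vv} S. Vempala and A. Vetta: \emph{Factor 4/3 approximations for minimum 2-connected subgraphs}, Proceedings of APPROX 2000, LNCS 1913, 262--273.
\bibitem{whitney} H. Whitney: \emph{Non-separable and planar graphs}, Transactions of the American Mathematical Society 34 (1932), 339--362.
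\end{thebibliography}

\end{document}
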